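\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\gab}{\mathfrak{g}^{\mathrm{ab}}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Dg}{\mathcal{D}^1_{\mathfrak{g}}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\Cy}{\mathcal{Z}}
\newcommand{\Ho}{\mathrm{H}}
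\newcommand{\So}{\Sigma^{\circ}}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\w}{\omega}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cint}{\frac{1}{2\pi\mathrm{i}}\int_C}

\begin{document}

\title[All central extensions of Lax operator algebras]
{All central extensions of Lax operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlichenmaier and Sheinman classified the almost-graded central extensions
of Lax operator algebras. We compute the whole second cohomology, without
locality or boundedness assumptions, for every finite-dimensional complex Lie
algebra $\g$, any number $N\ge1$ of poles and Tyurin data in any position.
For simple $\g$ and genus $g$ its dimension is $2g+N-1$. For every $\g$ the
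cocycles invariant under vector fields are exactly the geometric ones. They
exhaust the cohomology if and only if $\Ho^1(\g,\g^*)=0$; otherwise even the
local cohomology is infinite-dimensional. We also classify all central
extensions of the associated algebras of differential operators.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

This article determines all central extensions of Lax operator algebras,
whether or not they respect an almost-grading.

Lax operator algebras were defined by Krichever and Sheinman \cite{KS},
following Krichever's work on Lax equations on curves \cite{Klax}. Such an
algebra $\gb$ consists of meromorphic functions on a compact Riemann surface
$\Sigma$ of genus $g$, with values in a Lie algebra $\g$. Arbitrary poles are
permitted on a set $\Pi$ of $N$ points, and poles of a restricted shape on a
set $W$ of Tyurin points. For $W=\emptyset$ one obtains the Krichever-Novikov
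current algebra $\g\otimes\A$, where $\A$ is the ring of regular functions on
the affine curve $\So=\Sigma\setminus\Pi$. The Lie algebra $\La$ of regular
vector fields on $\So$ acts on $\gb$ through a connection $\nabla$.

For $N=2$, Schlichenmaier and Sheinman \cite{SS} proved that the space of
\emph{local} cohomology classes is one-dimensional if $\g$ is simple and
classical, and that the local $\La$-invariant cocycles of
$\overline{\gl}(n)$ form a two-dimensional space. Schlichenmaier
\cite{Smulti} extended this to several points and to cocycles which are only
\emph{bounded from above}. Sheinman \cite{Sh} defined Lax operator algebras
for all semisimple $\g$ with $\Z$-gradings and carried the classification of
local classes over to them. These results rest on a descending induction on
the degree, as in \cite{Scocyc,Saff}, and boundedness is needed to start it.
In genus zero, with $W=\emptyset$, Schlichenmaier \cite{SN} removed the
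assumption for the function, vector field and differential operator algebras
by showing that it holds automatically for the classes in question. In higher
genus it does not hold, see Theorem~\ref{T:main}(c) below.

Here we assume no boundedness, and $\g$ is any finite-dimensional complex Lie
algebra. Let $B(\g)$ be the space of invariant symmetric bilinear forms on
$\g$. The \emph{geometric cocycles} are the linear combinations of
\begin{equation}\label{E:intro}
\ga_{\ka,C}(L,L')=\cint\ka(L,\nabla L'),\qquad
\ka\in B(\g),\quad C\in\Ho_1(\So,\C).
\end{equation}
Our main result, Theorem~\ref{T:main}, computes $\Ho^2(\gb,\C)$ for all $\g$.
It says in particular that every $\La$-invariant cocycle is geometric, and that
\[
\Ho^2(\gb,\C)=B(\g)\otimes\Ho_1(\So,\C)
\quad\Longleftrightarrow\quad \Ho^1(\g,\g^*)=0 .
\]
For simple $\g$ the universal central extension therefore has a centre of
dimension $2g+N-1$. In the setting of \cite{SS} this is $2g+1$, and the local
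classes form one line in the dual space. The condition $\Ho^1(\g,\g^*)=0$ is
also the exact range of validity of the local classification: if it holds, the
local classes correspond to $B(\g)$, and if it fails, they form an
infinite-dimensional space. Theorem~\ref{T:diff} gives the full second
cohomology of the differential operator algebra $\Dg=\gb\rtimes\La$. Its local
cocycles were discussed in \cite[\S3.3]{SS}, with details deferred.

Let us place these results relative to the theory of current algebras. For
tensor products the second homology is known, by Kassel \cite{Kas} for simple
$\g$ and by Zusmanovich \cite{Zus} and Neeb and Wagemann \cite{NW} in general.
For $W=\emptyset$ our formula for $\Ho^2(\gb,\C)$ agrees with that of
\cite{NW}, where the role of the Koszul map was brought out. Twisted forms of
simple current algebras are treated in \cite{Sun,PPS}, and continuous cocycles
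on smooth bundles of semisimple Lie algebras in \cite{JW}. It is stated in
\cite{SS} that Kassel's theorem does not apply to Lax operator algebras
because they are not tensor products. We observe in Theorem~\ref{T:gauge}
that for reductive $\g$ they are nevertheless \emph{isomorphic} to
$\g\otimes\A$, so that in this case the size of $\Ho^2(\gb,\C)$ can also be
deduced from \cite{Kas,NW}. For general $\g$ there is no such isomorphism.
Our proofs use neither the isomorphism nor Kassel's theorem.

In place of the degree we use the order of vanishing of a two-chain along the
diagonal of $\So\times\So$. Sections~\ref{S:alg} and~\ref{S:coc} contain the
definitions and the main theorem. In Section~\ref{S:hom} we compute the second
homology from the diagonal filtration. In Section~\ref{S:inv} we show that an
$\La$-invariant cocycle sees only the first-order neighbourhood of the
diagonal, which leads to the classification of such cocycles.
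Section~\ref{S:loc} identifies the bounded and the local classes, and
Section~\ref{S:diff} treats $\Dg$. The appendix relates our definition to the
Tyurin data of the classical algebras.

\section{The algebras and their almost-grading}\label{S:alg}

\subsection{The algebras}

Let $\Pi\subset\Sigma$ be a set of $N\ge1$ points and $\So=\Sigma\setminus\Pi$.
We write $\K$ for the field of meromorphic functions on $\Sigma$, and $\A$,
$\Omega$, $\La$ for the meromorphic functions, one-forms and vector fields
which are holomorphic on $\So$. The local ring at $p\in\So$ is $\A_p$, and
$z_p\in\K$ is a local parameter. Unadorned tensor products are over $\C$.

Two classical facts will be used. First, by Riemann-Roch, if poles of any
order are allowed at one point $Q$, then a function, form or vector field can
be given finitely many prescribed Laurent coefficients at finitely many other
points while remaining holomorphic elsewhere. Second, integration identifies
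$\Ho_1(\So,\C)$ with the dual of $\Omega/d\A$ (algebraic de Rham theorem). The
dimension of these spaces is
\[
b:=2g+N-1 .
\]

Let $\g$ be a finite-dimensional complex Lie algebra and $W\subset\So$ a finite
set. For each $p\in W$ fix $h_p\in\g$ such that $\ad h_p$ is diagonalizable
with integer eigenvalues, and put $h_p=0$ for $p\notin W$. Denote the
eigenspaces by $\g_{p,j}$, and let $\ell$ bound the absolute values of all the
eigenvalues. Multiplication by $z_p^j$ on $\g_{p,j}$ defines an automorphism
$\tau_p=z_p^{\ad h_p}$ of the $\K$-Lie algebra $\g\otimes\K$.

\begin{definition}\label{D:lax}
The \emph{Lax operator algebra} of these data is
\[
\gb=\{L\in\g\otimes\K\mid L\in\tau_p(\g\otimes\A_p)\text{ for all }p\in\So\}.
\]
\end{definition}

The condition at $p$ says that $L=\sum_k L_kz_p^k$ with
$L_k\in\bigoplus_{j\le k}\g_{p,j}$. For semisimple $\g$ this is the definition
of \cite{Sh}. It includes the algebras of \cite{KS,SS,Smulti}, see the
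appendix. Nothing is assumed about the number or position of the points.

Elements of $\gb$ have poles of order at most $\ell$ on $W$. If $0\ne u\in\A$
vanishes to order at least $\ell$ on $W$, then
$u(\g\otimes\A)\subseteq\gb\subseteq u^{-1}(\g\otimes\A)$. So $\gb$ is a
finitely generated torsion-free module over the Dedekind ring $\A$, hence
projective. Its localization at $p$ is
\begin{equation}\label{E:loc}
\A_p\cdot\gb=\tau_p(\g\otimes\A_p).
\end{equation}
Indeed, an element on the right is moved into $\gb$ by any $a\in\A$ with
$a(p)=1$ which vanishes to high order at the finitely many points where the
defining condition fails.

Put $\gab=\g/[\g,\g]$ and $V=S^2\g/\g\cdot S^2\g$, and let
$\langle x,y\rangle\in V$ be the class of $xy$. This is the universal invariant
symmetric form, so $B(\g)=V^*$. The \emph{Koszul map} is
\[
t:\Lambda^3\g\to V,\qquad t(x\wedge y\wedge w)=\langle[x,y],w\rangle .
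\]
Let $V_0\subseteq V$ be the image under $t$ of the three-cycles of $\g$, and
let $B_0(\g)\subseteq B(\g)$ be its annihilator. Thus $\ka\in B_0(\g)$ if and
only if $\ka\circ t$ is a coboundary. We extend these maps $\K$-linearly.
We write $\Ho_n^{\A}(\gb)$ for the homology of the complex
$\Lambda_{\A}^\bullet\gb$, that is, of $\gb$ as a Lie algebra over $\A$.

\begin{lemma}\label{L:fibre}
\textup{(a)} The form $\langle\,,\rangle$ induces an isomorphism
$S^2_\A\gb/\gb\cdot S^2_\A\gb\cong V\otimes\A$.

\textup{(b)} $\Ho_n^\A(\gb)\cong\Ho_n(\g)\otimes\A$. In particular,
$\gb/[\gb,\gb]\cong\gab\otimes\A$.

\textup{(c)} The map $t$ sends the cycles of $\Lambda^3_\A\gb$ onto
$V_0\otimes\A$.
\end{lemma}
\begin{proof}
The inclusion $\gb\subset\g\otimes\K$ gives $\A$-linear maps from the three
modules to $V\otimes\K$, $\Ho_n(\g)\otimes\K$ and $V\otimes\K$. Injectivity and
images may be determined after localizing at each $p\in\So$. By \eqref{E:loc},
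$\tau_p$ identifies the localized modules with those of $\g\otimes\A_p$, for
which the claims are clear. Finally, $h_p$ acts as zero on $V$ and on
$\Ho_n(\g)$, so $\tau_p$ acts as the identity on the target spaces.
\end{proof}

\subsection{Module structure over $\La$}

A \emph{connection form} is a $\g$-valued meromorphic one-form $\w$,
holomorphic outside $\Pi\cup W$, such that for $\nabla=d+\ad\w$ all operators
$\nabla_e$, $e\in\La$, preserve $\gb$. The forms used in \cite[\S2.3]{SS} have
this property.

Connection forms always exist. For $p\in W$ choose a form $\theta_p$,
holomorphic on $\So\setminus\{p\}$, with a simple pole of residue $1$ at $p$
and with zeros of order at least $\ell$ on $W\setminus\{p\}$. Put
$\w=-\sum_ph_p\theta_p$. Near $p$ we have $\w=-h_p\,dz_p/z_p+\w'dz_p$ with
$\w'\in\tau_p(\g\otimes\A_p)$. Therefore
$\nabla=\tau_p\circ d\circ\tau_p^{-1}+\ad\w'\,dz_p$, and each $\nabla_e$
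preserves $\tau_p(\g\otimes\A_p)$.

Fix any connection form. A connection on a curve is flat, so $e\mapsto\nabla_e$
is an action of $\La$ on $\gb$ by derivations. We have
$\nabla L\in\gb\otimes_\A\Omega$ and
\begin{equation}\label{E:leib}
d\langle L,L'\rangle=\langle\nabla L,L'\rangle+\langle L,\nabla L'\rangle .
\end{equation}
The semidirect sum $\gb\rtimes\La$ is denoted by $\Dg$.

\subsection{The almost-graded structure}

Whenever we speak of bounded or local cocycles, we assume that $\Pi=I\cup O$
is split into two disjoint non-empty sets. Only the following property of an
almost-grading will matter.

\begin{definition}
A vector space decomposition $\gb=\bigoplus_{m\in\Z}\gb_m$ is \emph{adapted}
if there are real numbers $c_0$ and $\epsilon_P$ ($P\in\Pi$), with
$\epsilon_P>0$ on $I$ and $\epsilon_P<0$ on $O$, such that
\begin{equation}\label{E:adapt}
\ord_PL\ge\epsilon_Pm-c_0\qquad\text{for all }L\in\gb_m,\ P\in\Pi .
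\end{equation}
\end{definition}

The almost-gradings of \cite{KS,SS,Smulti,Sh} are adapted by construction.
Adapted decompositions exist for every $\gb$. To see this, let
$\A=\bigoplus\A_m$ be a Krichever-Novikov almost-grading and let
$L_1,\dots,L_r$ generate $\gb$ over $\A$. The spaces $\sum_i\A_mL_i$ span
$\gb$ and satisfy \eqref{E:adapt}, and they can be shrunk successively to make
the sum direct.

\subsection{Comparison with current algebras}

\begin{theorem}\label{T:gauge}
Let $\g$ be reductive, $G$ the adjoint group of $[\g,\g]$, and $Q\in\Pi$.
There is a meromorphic map $\Psi:\Sigma\to G$, holomorphic outside
$W\cup\{Q\}$, such that $\gb=\Psi(\g\otimes\A)$.
\end{theorem}
\begin{proof}
Since $\ad h_p$ has integer eigenvalues, it defines a cocharacter of $G$, so
$\tau_p\in G(\K)$. Use the $\tau_p$ to glue the trivial $G$-bundle on
$\Sigma\setminus W$ to trivial bundles on small Zariski neighbourhoods of the
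points $p\in W$. A principal bundle on $\Sigma$ with connected semisimple group
is trivial on the complement of a point (\cite[Theorem~3]{DS}; see also
\cite{Har}). A section over $\Sigma\setminus\{Q\}$ is an element
$\Psi\in G(\K)$ which is holomorphic outside $W\cup\{Q\}$ and lies in
$\tau_pG(\A_p)$ for $p\in W$. Hence
$\Psi(\g\otimes\A_p)=\tau_p(\g\otimes\A_p)$ for all $p\in\So$. Now intersect
over $p$.
\end{proof}

As $\Psi$ changes orders at $\Pi$ by a bounded amount, it carries the
almost-grading of $\g\otimes\A$ to an adapted almost-grading of $\gb$, for
Tyurin data in any position.

\begin{remark}
The theorem fails without reductivity. Let $\g$ have basis $h,x$ with
$[h,x]=x$, and take $g\ge1$, $N=1$, $W=\{p\}$, $h_p=h$. Then
$\gb=\A h\oplus\mathfrak m_px$, where $\mathfrak m_p\subset\A$ is the ideal of
$p$. This ideal is not principal, since $\Sigma$ has no function of degree one.
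So no $y\in[\gb,\gb]$ satisfies $[\gb,y]=[\gb,\gb]$, whereas $y=x$ has this
property in $\g\otimes\A$.
\end{remark}

\section{Cocycles}\label{S:coc}

\subsection{Geometric cocycles}

Put $\Lambda=\Lambda^2_\C\gb$. Let $\Cy\subseteq\Lambda$ be the kernel of the
bracket, and let $\Bd\subseteq\Cy$ be the image of
\[
\partial(L\wedge L'\wedge L'')=[L,L']\wedge L''+[L',L'']\wedge L+[L'',L]\wedge L'.
\]
A cocycle is a linear form on $\Lambda$ vanishing on $\Bd$. It is a coboundary
if and only if it vanishes on $\Cy$. Thus $\Ho^2(\gb,\C)$, which classifies
one-dimensional central extensions, is the dual of $\Ho_2(\gb)=\Cy/\Bd$.
No continuity is imposed.

Define $c:\Lambda\to V\otimes\Omega$ by
\[
c(L\wedge L')=\langle L,\nabla L'\rangle-\tfrac12d\langle L,L'\rangle .
\]
This is alternating by \eqref{E:leib}. It has no poles on $W$ by
Lemma~\ref{L:fibre}(a). For $a\in\A$ we have
\begin{align}
c(L\wedge aL'-aL\wedge L')&=\langle L,L'\rangle\,da,\label{E:symb}\\
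c\circ\partial&=-\tfrac12\,d\circ t .\label{E:cd}
\end{align}
The first formula is the Leibniz rule. For the second, the cyclic sum of
$\langle[L,L'],\nabla L''\rangle$ equals $d\langle[L,L'],L''\rangle$, and the
three remaining terms contribute $-\frac32d\langle[L,L'],L''\rangle$.

We identify $B(\g)\otimes\Ho_1(\So,\C)$ with the space of linear forms on
$V\otimes\Omega$ which vanish on $V\otimes d\A$, letting $\ka\otimes C$ act by
$v\otimes\eta\mapsto\ka(v)\cint\eta$. For $\xi$ in this space we put
\[
\ga_\xi=\xi\circ c .
\]
By \eqref{E:cd} this is a cocycle, and we call it \emph{geometric}. For
$\xi=\ka\otimes C$ it is \eqref{E:intro}. The cocycles $\ga_{1,\w,C}$ and
$\ga_{2,C}$ of \cite{SS} correspond to $\ka(x,y)=\tr(xy)$ and
$\ka(x,y)=\tr(x)\tr(y)$.

\subsection{$\La$-invariant cocycles}

As in \cite{SS}, a cocycle $\ga$ is \emph{$\La$-invariant} if
$\ga(\nabla_eL,L')+\ga(L,\nabla_eL')=0$ for all $e,L,L'$. This means that it
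vanishes on $\La\cdot\Lambda$. A weaker requirement is that its class be
\emph{fixed by $\La$}, which means that $\ga$ vanishes on $\La\cdot\Cy$.

\begin{proposition}\label{P:geo}
The cocycle $\ga_\xi$ is $\La$-invariant. Its class does not depend on $\w$,
and it vanishes only for $\xi=0$.
\end{proposition}
\begin{proof}
In a local coordinate one sees that
$\langle\nabla_eL,\nabla L'\rangle=\langle\nabla L,\nabla_eL'\rangle$. Hence
\[
\langle\nabla_eL,\nabla L'\rangle+\langle L,\nabla\nabla_eL'\rangle
=d\langle L,\nabla_eL'\rangle ,
\]
which gives the invariance. Replacing $\w$ by $\w+\theta$ adds
$-\cint\ka(\theta,[L,L'])$ to \eqref{E:intro}, where $C$ is taken to avoid $W$.
This is a coboundary. Finally, the elements $L\wedge aL'-aL\wedge L'$ are
cycles, and their images under $c$ span $V\otimes\Omega$ by \eqref{E:symb} and
Lemma~\ref{L:fibre}(a).
\end{proof}

\subsection{Local cocycles}

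Fix an adapted decomposition. A cocycle $\ga$ is \emph{bounded from above} if
$\ga(\gb_m,\gb_n)=0$ whenever $m+n$ is large, and \emph{local} if this holds
whenever $|m+n|$ is large. A class has one of these properties if some
representative has it. The local classes form a subspace
$\Ho^2_{loc}(\gb,\C)$.

Let $C_P$ be a small positively oriented circle around $P\in\Pi$. We write
$H_I$ and $H_O$ for the subspaces of $\Ho_1(\So,\C)$ spanned by the $C_P$ with
$P\in I$ and $P\in O$, respectively. The only relation among the $C_P$ is
$\sum_{P\in\Pi}C_P=0$. Therefore $H_I\cap H_O$ is the line spanned by the
separating cycle $C_S=\sum_{P\in I}C_P$.

\subsection{Main theorem}

In part (b) below, $\Lambda_2(\gab\otimes\A)$ is the subspace of
$\Lambda^2_\C(\gab\otimes\A)$ consisting of the elements which vanish to second
order on the diagonal of $\So\times\So$, see Section~\ref{S:filt}.

\begin{theorem}\label{T:main}
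Let $\g$ be any finite-dimensional complex Lie algebra, $\gb$ any associated
Lax operator algebra, and $\w$ any connection form.

\textup{(a)} Every $\La$-invariant cocycle equals $\ga_\xi$ for a unique
$\xi\in B(\g)\otimes\Ho_1(\So,\C)$. Every class fixed by $\La$ contains exactly
one such cocycle.

\textup{(b)} The classes of the geometric cocycles form a subspace of
$\Ho^2(\gb,\C)$ of dimension $(2g+N-1)\dim B(\g)$. The quotient by this subspace
is isomorphic to
\begin{equation}\label{E:rest}
\Hom_\C(\A,\Ho^2(\g,\C))\ \oplus\ \Hom_\C(d\A,B_0(\g))\ \oplus\
\Lambda_2(\gab\otimes\A)^* .
\end{equation}
It is zero if $\Ho^1(\g,\g^*)=0$, and infinite-dimensional otherwise. In the
first case $\gb$ is perfect, and $c$ modulo $V\otimes d\A$ defines its universal
central extension, with kernel $V\otimes\Ho^1(\So,\C)$.

\textup{(c)} The class of $\ga_\xi$ is bounded from above if and only if
$\xi\in B(\g)\otimes H_I$. It is local if and only if
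$\xi\in B(\g)\otimes C_S$. If $\Ho^1(\g,\g^*)=0$, then
$\Ho^2_{loc}(\gb,\C)\cong B(\g)$. Otherwise $\Ho^2_{loc}(\gb,\C)$ is
infinite-dimensional.
\end{theorem}
\begin{proof}
The substance of the proof is in Sections~\ref{S:hom}--\ref{S:loc}. Part (a)
follows from Propositions~\ref{P:geo} and~\ref{P:inv}.

For (b) we dualize Theorem~\ref{T:hom}. Its middle term
$(V\otimes\Omega)/(V_0\otimes d\A)$ is an extension of $V\otimes(\Omega/d\A)$
by $(V/V_0)\otimes d\A$. The dual of the former accounts for the geometric
classes, and $(V/V_0)^*=B_0(\g)$. This gives \eqref{E:rest}. For every Lie
algebra there is an exact sequence \cite[Appendix]{NW}
\begin{equation}\label{E:NW}
0\to\Ho^2(\g,\C)\to\Ho^1(\g,\g^*)\to B_0(\g)\to0 .
\end{equation}
If its middle term is non-zero, one of the first two summands of
\eqref{E:rest} is infinite-dimensional. If it is zero, both vanish. In that
case also $\gab=0$, because a non-zero $\chi\in(\gab)^*$ would give
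$0\ne\chi\otimes\chi\in B_0(\g)$. So $\gb$ is perfect by
Lemma~\ref{L:fibre}(b), and $c$ induces an isomorphism
$\Ho_2(\gb)\to V\otimes(\Omega/d\A)$. This characterizes the universal central
extension.

Part (c) follows from (b) and Propositions~\ref{P:bound} and~\ref{P:infinite}.
\end{proof}

\begin{corollary}\label{C:class}
\textup{(a)} If $\g$ is simple with Killing form $\ka$, then
$\dim\Ho^2(\gb,\C)=2g+N-1$. Each class has exactly one $\La$-invariant
representative, namely $\ga_{\ka,C}$ for a unique $C\in\Ho_1(\So,\C)$.

\textup{(b)} For $\g=\gl(n)$, $n\ge2$, the classes whose restriction to the
scalar subalgebra is $\La$-invariant form a space of dimension $2(2g+N-1)$.
Each of them has exactly one $\La$-invariant representative, and it has the
form $\ga_{1,\w,C}+\ga_{2,C'}$.
\end{corollary}
\begin{proof}
In (a), $\Ho^1(\g,\g^*)=0$ by Whitehead's lemma, and $B(\g)=\C\ka$.
For (b) write $\overline{\gl}(n)=\A\oplus\overline{\sln}(n)$. The second summand
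is perfect and commutes with the first, so every cocycle vanishes on mixed
pairs. Apply Theorem~\ref{T:main}(a) with $\g=\C$ to the first summand and
part (a) to the second. The two trace forms are a basis of $B(\gl(n))$.
\end{proof}

Combining the corollary with Theorem~\ref{T:main}(c) gives back the
classifications in \cite{SS,Smulti}.

\begin{remark}
The condition $\Ho^1(\g,\g^*)=0$ is weaker than semisimplicity. Take
$\g=\sln(n)\ltimes\C^n$ with $n\ge3$. As an $\sln(n)$-module, $\C^n$ has no
invariant bilinear form and no invariant pairing with $\sln(n)$. Hence
$\Ho^2(\g,\C)=0$ by the Hochschild-Serre factorization, and $B(\g)$ is spanned
by the pull-back of the trace form. Its Koszul cocycle is non-trivial already
on $\sln(n)$, so $B_0(\g)=0$, and \eqref{E:NW} applies.
\end{remark}

\section{The second homology}\label{S:hom}

\subsection{The diagonal filtration}\label{S:filt}

Let $R=\A\otimes\A$ be the coordinate ring of $\So\times\So$, and let
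$J\subset R$ be the ideal of the diagonal. For $a\in\A$ we write
\[
a_1=a\otimes1,\qquad a_2=1\otimes a,\qquad \Delta a=a_2-a_1 .
\]
The elements $\Delta a$ generate $J$, and $\Delta a\mapsto da$ identifies
$J/J^2$ with $\Omega$.

If $E$ and $F$ are finitely generated projective $\A$-modules, then
$M=E\otimes F$ is a projective $R$-module. Since $\So$ is smooth,
\begin{equation}\label{E:gr}
J^nM/J^{n+1}M\cong\Omega^{n}\otimes_\A E\otimes_\A F ,
\end{equation}
where $\Omega^n$ is the $n$-th tensor power of $\Omega$ over $\A$.

For $E=F$, let $\Lambda_n(E)$ be the image of $J^nM$ in $\Lambda^2_\C E$. The
flip of $M$ preserves $J^nM$. On \eqref{E:gr} it acts as $(-1)^n$ times the
interchange of the two factors $E$. Antisymmetrization is exact in
characteristic zero, so
\begin{equation}\label{E:grL}
\Lambda_n(E)/\Lambda_{n+1}(E)\cong
\begin{cases}
\Omega^n\otimes_\A\Lambda^2_\A E,& n\text{ even},\\
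\Omega^n\otimes_\A S^2_\A E,& n\text{ odd}.
\end{cases}
\end{equation}

\subsection{The computation}

Now take $E=F=\gb$ and write $\Lambda_n=\Lambda_n(\gb)$. The space $\Lambda_1$
is spanned by the elements $L\wedge aL'-aL\wedge L'$, so
$\Lambda_1\subseteq\Cy$. The adjoint action of $\gb$ on $M$ is $R$-linear and
therefore preserves the filtration. A Lie algebra acts trivially on its
homology, and hence
\begin{equation}\label{E:cartan}
\gb\cdot\Lambda_1\subseteq\Bd\cap\Lambda_1 .
\end{equation}

\begin{lemma}\label{L:c}
The restriction $c:\Lambda_1\to V\otimes\Omega$ is surjective with kernel
$\Lambda_2+\gb\cdot\Lambda_1$. It is $\La$-equivariant, where $\La$ acts on
$\Omega$ by the Lie derivative.
\end{lemma}
\begin{proof}
By \eqref{E:symb}, this restriction is the composite
\[
\Lambda_1\to\Lambda_1/\Lambda_2\cong\Omega\otimes_\A S^2_\A\gb
\xrightarrow{\ \langle\,,\rangle\ }V\otimes\Omega .
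\]
The first claim follows from Lemma~\ref{L:fibre}(a), and the second from
\eqref{E:symb} and \eqref{E:leib}.
\end{proof}

\begin{theorem}\label{T:hom}
Let $F_n$ be the image of $\Lambda_n$ in $\Ho_2(\gb)$, for $n=1,2$. Then
\begin{align*}
\Ho_2(\gb)/F_1&\cong\Ho_2(\g)\otimes\A,\\
F_1/F_2&\cong(V\otimes\Omega)/(V_0\otimes d\A),\\
F_2&\cong\Lambda_2(\gab\otimes\A),
\end{align*}
and the second isomorphism is induced by $c$.
\end{theorem}
\begin{proof}
The quotient map $\Lambda\to\Lambda/\Lambda_1=\Lambda^2_\A\gb$ sends $\Cy$ and
$\Bd$ onto the cycles and the boundaries of the $\A$-linear complex. So
$\Ho_2(\gb)/F_1=\Ho_2^\A(\gb)$, and Lemma~\ref{L:fibre}(b) gives the first
isomorphism.

Next, $F_1/F_2=\Lambda_1/(\Lambda_2+\Bd\cap\Lambda_1)$. By Lemma~\ref{L:c} and
\eqref{E:cartan}, the map $c$ identifies this space with
$(V\otimes\Omega)/c(\Bd\cap\Lambda_1)$. For $\zeta\in\Lambda^3_\C\gb$, we have
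$\partial\zeta\in\Lambda_1$ if and only if the image of $\zeta$ in
$\Lambda^3_\A\gb$ is a cycle. By \eqref{E:cd} and Lemma~\ref{L:fibre}(c) it
follows that $c(\Bd\cap\Lambda_1)=V_0\otimes d\A$.

For the last isomorphism put $\gb'=[\gb,\gb]$ and
$\mathfrak a=\gb/\gb'=\gab\otimes\A$. The projection
$\Lambda\to\Lambda^2_\C\mathfrak a$ kills $\Bd$ and maps $\Lambda_2$ onto
$\Lambda_2(\mathfrak a)$. It suffices to show that its kernel on $\Lambda_2$
lies in $\Bd$. The surjection $M\to\mathfrak a\otimes\mathfrak a$ has kernel
$M'=\gb\otimes\gb'+\gb'\otimes\gb$. It splits over $R$, since its target is
free. Hence the kernel on $J^2M$ is $J^2M'$. After antisymmetrization, the
kernel on $\Lambda_2$ is the image of $J^2(\gb\otimes\gb')$. For $L\in\gb$,
$a\in\A$ and $m\in JM$ we have
\[
(aL)\cdot m-L\cdot(a_1m)=\Delta a\,(1\otimes\ad L)\,m .
\]
The right-hand sides span $J^2(\gb\otimes\gb')$. The left-hand sides map into
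$\gb\cdot\Lambda_1$, which lies in $\Bd$ by \eqref{E:cartan}.
\end{proof}

\section{Classification of $\La$-invariant cocycles}\label{S:inv}

\subsection{Modules of weight $\lambda$}

Let $E$ be an $\A$-module with an action of $\La$. We say that $E$ has
\emph{weight $\lambda$} if, for all $a\in\A$, $e\in\La$ and $x\in E$,
\[
e\cdot(ax)=e(a)x+a(e\cdot x),\qquad
(ae)\cdot x=a(e\cdot x)+\lambda\,e(a)x .
\]
The modules $\A$ and $\gb$ have weight $0$, the module $\Omega$ has weight $1$,
and $\La$ has weight $-1$. Weights add under $\otimes_\A$.

\begin{lemma}\label{L:weight}
If $E$ has weight $\lambda\ne1$, then $\La\cdot E=E$. Moreover,
$\La\cdot\Omega=d\A$.
\end{lemma}
\begin{proof}
We have $(ae)\cdot x-e\cdot(ax)=(\lambda-1)e(a)x$ and $e\cdot\eta=d(\eta(e))$
for $\eta\in\Omega$. The functions $e(a)$ span $\A$, and so do the functions
$\eta(e)$.
\end{proof}

The next lemma takes the place of the boundedness assumption. It uses a
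combination of vector fields in which the derivatives cancel. Devices of this
kind are familiar in the representation theory of vector field algebras,
compare \cite{Skr,BF}.

\begin{lemma}\label{L:key}
Let $E$ and $F$ be finitely generated projective $\A$-modules of weights
$\lambda,\mu\in\{0,-1\}$, and let $\La$ act diagonally on $M=E\otimes F$. Then
\[
\La\cdot J^nM=J^nM\qquad\text{for }n\ge2-\lambda-\mu .
\]
\end{lemma}
\begin{proof}
The action of $\La$ on $R$ preserves $J$, because $e\cdot\Delta a=\Delta(e(a))$.
So $J^nM$ is a submodule, and \eqref{E:gr} is $\La$-equivariant.

Fix $a\in\A$ and $e\in\La$, and put $\dot a=e(a)$. Let $D_1$ and $D_2$ be the
actions of $e$ on the two factors of $M$. The vector fields $e$, $ae$ and
$a^2e$ act on $M$ as
\begin{gather*}
D_1+D_2,\qquad a_1D_1+a_2D_2+\lambda\dot a_1+\mu\dot a_2,\\
a_1^2D_1+a_2^2D_2+2\lambda a_1\dot a_1+2\mu a_2\dot a_2 .
\end{gather*}
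Since $a_1a_2-(a_1+a_2)a_i+a_i^2=0$ for $i=1,2$, the terms containing $D_im$
cancel in the following sum, and we obtain
\begin{equation}\label{E:key}
e\cdot(a_1a_2m)-(ae)\cdot\big((a_1+a_2)m\big)+(a^2e)\cdot m=r_{a,e}\,m,
\end{equation}
where
\[
r_{a,e}=\Delta a\,\big((1-\lambda)\dot a_1-(1-\mu)\dot a_2\big)\in R .
\]

We claim that the ideal generated by all $r_{a,e}$ contains $J^2$. It is enough
to check this in the local ring of each point $(p,q)\in\So\times\So$.
Suppose first that $p\ne q$. Choose $a$ with $a(p)\ne a(q)$ and $da(p)\ne0$,
and choose $e$ with $e(p)\ne0$ and $e(q)=0$. Then $r_{a,e}$ is a unit.
Now let $p=q$, and choose $a$ with $da(p)\ne0$, so that $\Delta a$ generates
$J$ locally. If $\lambda\ne\mu$ and $e(p)\ne0$, the second factor of $r_{a,e}$
is a unit. If $\lambda=\mu$, let $e$ have a simple zero at $p$. Then
$d\dot a(p)\ne0$, and the second factor $(\lambda-1)\Delta\dot a$ generates $J$
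locally. This proves the claim.

Applying \eqref{E:key} to $m\in J^nM$ now gives
$J^{n+2}M\subseteq\La\cdot J^nM$. The two quotients $J^nM/J^{n+1}M$ and
$J^{n+1}M/J^{n+2}M$ have weights $\lambda+\mu+n$ and $\lambda+\mu+n+1$. Both
weights are at least $2$, so Lemma~\ref{L:weight} completes the proof.
\end{proof}

\subsection{Invariant cocycles and fixed classes}

\begin{proposition}\label{P:inv}
Let $Y$ be either $\Lambda$ or $\Cy$. A cocycle $\ga$ which vanishes on
$\La\cdot Y$ agrees on $Y$ with a geometric cocycle.
\end{proposition}
\begin{proof}
In both cases $\Lambda_1\subseteq Y$. Lemma~\ref{L:key} with $\lambda=\mu=0$
gives $\Lambda_2=\La\cdot\Lambda_2$, so $\ga$ vanishes on $\Lambda_2$. It
vanishes on $\gb\cdot\Lambda_1$ by \eqref{E:cartan}. By Lemma~\ref{L:c} there
is a linear form $\xi$ on $V\otimes\Omega$ with $\ga=\xi\circ c$ on
$\Lambda_1$, and $\xi$ vanishes on
$c(\La\cdot\Lambda_1)=V\otimes(\La\cdot\Omega)=V\otimes d\A$. Thus
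$\xi\in B(\g)\otimes\Ho_1(\So,\C)$.

The difference $\ga-\ga_\xi$ vanishes on $\Lambda_1$, and by
Proposition~\ref{P:geo} also on $\La\cdot Y$. The quotient $Y/\Lambda_1$ is
either $\Lambda^2_\A\gb$ or its submodule of cycles. In both cases it is an
$\A$-module of weight $0$. Lemma~\ref{L:weight} gives
$Y=\La\cdot Y+\Lambda_1$, so $\ga=\ga_\xi$ on $Y$.
\end{proof}

\section{Bounded and local classes}\label{S:loc}

\begin{proposition}\label{P:bound}
If $\xi\in B(\g)\otimes H_I$, then $\ga_\xi$ is bounded from above. If
$\xi\in B(\g)\otimes C_S$, then $\ga_\xi$ is local. Conversely, if the class of
$\ga_\xi$ is bounded from above, respectively local, then $\xi$ lies in the
corresponding space.
\end{proposition}
\begin{proof}
For $L\in\gb_m$ and $L'\in\gb_n$, the order of $c(L\wedge L')$ at $P\in\Pi$ is
at least $\epsilon_P(m+n)$ minus a constant. So its residues on $I$ vanish for
$m+n\gg0$, and its residues on $O$ vanish for $m+n\ll0$. This proves the first
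two statements.

Conversely, let $\ga$ be cohomologous to $\ga_\xi$ and bounded from above. Let
$\A_O$ and $\Omega_O$ be the meromorphic functions and forms with poles only on
$O$. The elements of $\gb$ which are holomorphic on $I$ form an $\A_O$-module
$U$. For large $m$ the space $U'=\bigoplus_{n\ge m}\gb_n$ lies in $U$ and
satisfies $\ga(U',U')=0$. It has the complement $U\cap\bigoplus_{n<m}\gb_n$ in
$U$. The elements of this complement have poles of bounded order, on $O\cup W$
only, so it is finite-dimensional. Hence $\ga$ has finite rank on $U\times U$.

Fix a non-constant $a\in\A_O$. As $\ga$ and $\ga_\xi$ agree on cycles,
\eqref{E:symb} gives
\[
\ga(L,aL')-\ga(aL,L')=\xi\big(\langle L,L'\rangle\,da\big),\qquad L,L'\in U .
\]
Let $U_0$ be the kernel of this symmetric form. The left-hand side shows that
$U_0$ has finite codimension in $U$. The right-hand side shows that it is an
$\A_O$-submodule. Since $\A_O$ is infinite-dimensional, some non-zero
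$f\in\A_O$ satisfies $fU\subseteq U_0$. Choose $0\ne u\in\A_O$ vanishing to
order at least $\ell$ on $W$, so that $\g\otimes u\A_O\subseteq U$. Then $\xi$
vanishes on $V\otimes\A_O\eta$, where $\eta=fu^2da\ne0$.

We have $\Omega_O=\A_O\eta+d\A_O$. Indeed, given $\theta\in\Omega_O$, choose
$a'\in\A_O$ such that $\theta-da'$ vanishes at least to the order of $\eta$ at
each of the finitely many zeros of $\eta$ outside $O$. Therefore $\xi$ vanishes
on $V\otimes\Omega_O$. By the de Rham theorem for $\Sigma\setminus O$, its image
in $B(\g)\otimes\Ho_1(\Sigma\setminus O,\C)$ is zero. The kernel of
$\Ho_1(\So,\C)\to\Ho_1(\Sigma\setminus O,\C)$ is $H_I$, so
$\xi\in B(\g)\otimes H_I$.

If $\ga$ is local, the same argument applies with $I$ and $O$ interchanged and
the degrees reversed. Then
$\xi\in B(\g)\otimes(H_I\cap H_O)=B(\g)\otimes C_S$.
\end{proof}

\begin{proposition}\label{P:infinite}
If $\Ho^1(\g,\g^*)\ne0$, then $\Ho^2_{loc}(\gb,\C)$ is infinite-dimensional.
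\end{proposition}
\begin{proof}
For $\eta\in\Omega$ put
$\rho(\eta)=\sum_{P\in I}\res_P\eta=-\sum_{P\in O}\res_P\eta$. The pairing
$(a,\eta)\mapsto\rho(a\eta)$ on $\A\times\Omega$ is non-degenerate in both
variables, because Laurent coefficients on $I$ can be prescribed. Fix
$0\ne u\in\A$ vanishing to order at least $2\ell+1$ on $W$. By \eqref{E:NW}
one of the following two cases occurs.

Suppose that $\g$ has a non-trivial two-cocycle $\varphi$. For
$\eta\in u\Omega$ define the cocycle
\[
\ga^\eta(L,L')=\rho\big(\varphi(L,L')\,\eta\big).
\]
Choose a cycle $\sum x_i\wedge y_i$ of $\g$ on which $\varphi$ equals $1$. For
$a\in\A$, the element $\sum aux_i\wedge uy_i$ is a cycle of $\gb$, and
$\ga^\eta$ takes the value $\rho(au^2\eta)$ on it. So $\eta\mapsto[\ga^\eta]$
is injective.

Suppose instead that $0\ne\ka\in B_0(\g)$, and write
$\ka\circ t=\psi\circ\partial$ with $\psi\in(\Lambda^2\g)^*$. For $f\in u\A$
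define
\[
\ga^f(L,L')=\rho\Big(f\,\big(\ka(c(L\wedge L'))+\tfrac12\,d\psi(L,L')\big)\Big),
\]
where $d\psi(L,L')$ is the differential of the function $\psi(L,L')$. This is
a cocycle by \eqref{E:cd}; it is of the coupled type found in \cite{NW}. On the
cycle $L\wedge aL'-aL\wedge L'$ it takes the value $\rho(f\ka(L,L')\,da)$. The
forms $\ka(L,L')\,da$ span $\Omega$, so $f\mapsto[\ga^f]$ is injective.

In both cases the argument of $\rho$ lies in $\Omega$ by the choice of $u$. For
$L\in\gb_m$ and $L'\in\gb_n$, its order at $P\in\Pi$ is at least
$\epsilon_P(m+n)$ minus a constant. Hence all these cocycles are local.
\end{proof}

\section{Central extensions of $\Dg$}\label{S:diff}

We first choose a \emph{divergence}. By this we mean a linear map
$\dv:\La\to\A$ such that
\[
\dv[e,f]=e(\dv f)-f(\dv e),
\]
and which locally has the form $\dv(\tilde e\,\frac d{dz})=\tilde e'+s\tilde e$
with $s$ holomorphic. To obtain one, take $0\ne\eta\in\Omega$ and put
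$\dv e=(e\cdot\eta)/\eta+\theta(e)$. Here $\theta$ is a meromorphic one-form
whose principal parts on $\So$ cancel those of the logarithmic derivative of
$\eta$.

The Lax operator algebra of $\g\oplus\C$, with the same elements $h_p$, is
$\gb\oplus\A$. Its geometric cocycles are $\La$-invariant, so they extend by
zero to cocycles of $(\gb\oplus\A)\rtimes\La$. We pull them back along the Lie
algebra homomorphism
\[
\Dg\to(\gb\oplus\A)\rtimes\La,\qquad (L,e)\mapsto(L,\dv e,e).
\]
Since $B(\g\oplus\C)=B(\g)\oplus(\gab)^*\oplus\C$, the resulting cocycles are
sums of three types. Each type is supported on the indicated kind of pairs:
\begin{align}
(L,L')&\mapsto\ga_\xi(L,L'),\label{E:t1}\\
(e,L)&\mapsto\cint\dv e\cdot d\chi(L),\qquad\chi\in(\gab)^*,\label{E:t2}\\
(e,f)&\mapsto\cint\dv e\cdot d(\dv f).\label{E:t3}
\end{align}

\begin{theorem}\label{T:diff}
For every $\g$ the algebra $\Dg$ is perfect, and this construction gives an
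isomorphism
\[
B(\g\oplus\C)\otimes\Ho_1(\So,\C)\ \cong\ \Ho^2(\Dg,\C).
\]
Thus $\dim\Ho^2(\Dg,\C)=(2g+N-1)(\dim B(\g)+\dim\gab+1)$.
\end{theorem}

The second factor is $2$ for simple $\g$, and $4$ for $\gl(n)$ with $n\ge2$.
For $\g=\C$ it is $3$, which extends the genus zero result of \cite{SN} to all
genera.

The proof needs two estimates. The value of $\dim\Ho_2(\La)$ is due to Skryabin
\cite{Skr}, and the other estimate belongs to the same circle of results. We
include the arguments, as they follow quickly from Lemma~\ref{L:key}.

\begin{lemma}\label{L:vect}
$\dim\Ho_1(\La,\A)\le b$ and $\dim\Ho_2(\La)\le b$.
\end{lemma}
\begin{proof}
Since $\La$ acts trivially on these homology spaces, each is a quotient of
$Y/\La\cdot Y$, where $Y$ is the corresponding space of cycles.

In the first case $Y$ is the kernel of the map $M=\La\otimes\A\to\A$,
$e\otimes f\mapsto e(f)$. This map sends $\Delta a\,(e\otimes f)$ to $e(a)f$.
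So it kills $J^2M$ and induces an isomorphism $JM/J^2M\cong\A$. Consequently
$J^2M\subseteq Y$ and $Y/J^2M\cong M/JM\cong\La$. Furthermore,
$J^2M/J^3M\cong\Omega$. Now $\La\cdot\La=\La$ by Lemma~\ref{L:weight}, and
$\La\cdot J^3M=J^3M$ by Lemma~\ref{L:key}. Hence
$\dim Y/\La\cdot Y\le\dim\Omega/d\A=b$.

In the second case we use \eqref{E:grL} with $E=\La$. This module has rank one,
so the quotients with $n$ even vanish. The bracket sends the image of
$\Delta a\,(e\otimes f)$ to $2e(a)f$. It therefore induces an isomorphism
$\Lambda_1(\La)/\Lambda_2(\La)\cong\La$, and $Y=\Lambda_2(\La)=\Lambda_3(\La)$.
We have $\Lambda_3(\La)/\Lambda_4(\La)\cong\Omega$, and
$\La\cdot\Lambda_4(\La)=\Lambda_4(\La)$ by Lemma~\ref{L:key}. Again
$\dim Y/\La\cdot Y\le b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:diff}]
Perfectness follows from Lemma~\ref{L:weight}, applied to $\gb$ and to $\La$.
The Hochschild-Serre spectral sequence of the ideal $\gb$ gives
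\[
\dim\Ho^2(\Dg,\C)\le\dim\Ho^2(\gb,\C)^{\La}
+\dim\Ho^1\big(\La,\Ho^1(\gb,\C)\big)+\dim\Ho^2(\La,\C).
\]
The first term is $b\dim B(\g)$ by Theorem~\ref{T:main}(a). Next,
$\Ho^1(\gb,\C)$ is the dual of $\gab\otimes\A$, on which $\La$ acts through the
second factor only. By Lemma~\ref{L:vect} the last two terms are at most
$b\dim\gab$ and $b$. So it remains to show that our map is injective.

Suppose that a sum of cocycles \eqref{E:t1}--\eqref{E:t3} is a coboundary, so
that it vanishes on all cycles. Restriction to $\gb$ and
Proposition~\ref{P:geo} show that its component \eqref{E:t1} is zero.

Let $a,a',a''\in\A$. The map $e\otimes L\mapsto\nabla_eL$ is a bidifferential
operator of order one. Hence the image of $\Delta a\,\Delta a'\,(e\otimes L)$ in
$\Lambda^2\Dg$ is a cycle. In local coordinates $z_1,z_2$ on $\So\times\So$,
the integrand of \eqref{E:t2} has leading term $\partial_1\partial_2$, followed
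by restriction to the diagonal. Since $\partial_1\partial_2(z_2-z_1)^2=-2$, the
integrand on this cycle is $-2\,e(a)\,\chi(L)\,da'$. If $\bar L$ denotes the
image of $L$ in $\gab\otimes\A$, the elements $e(a)\bar L\,da'$ span
$\gab\otimes\Omega$. So the component in $(\gab)^*\otimes\Ho_1(\So,\C)$ is zero.

In the same way, the image of $\Delta a\,\Delta a'\,\Delta a''\,(e\otimes f)$ is
a cycle. The integrand of \eqref{E:t3} has leading term
$\partial_1\partial_2^2$, and on this cycle it equals $-6\,e(a)f(a')\,da''$.
These forms span $\Omega$, so the last component is zero as well.
\end{proof}

\appendix
\section{The classical Tyurin data}

For completeness we recall from \cite[Section~4]{Sh} why the algebras of
\cite{KS,SS} fall under Definition~\ref{D:lax}. Let $\alpha$ be the Tyurin
vector at a point $p$. If $\alpha=0$, take $h_p=0$. Otherwise choose $h_p$ as
follows. We write $\g_{\le k}=\bigoplus_{j\le k}\g_{p,j}$. In each case
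$\g_{\le0}$ is the stabilizer of the line $\C\alpha$, so the condition
$L_0\in\g_{\le0}$ says that $\alpha$ is an eigenvector of $L_0$.

For $\gl(n)$ let $h_p$ act as $-1$ on $\alpha$ and as $0$ on a complement. For
$\sln(n)$ take the traceless part of this matrix. The degrees are $-1,0,1$, and
\[
\g_{\le-1}=\{\alpha\beta^t\mid\beta^t\alpha=0\}.
\]

For $\so(n)$ the vector $\alpha$ is isotropic. Choose an isotropic $\alpha'$
with $\alpha^t\alpha'=1$. Let $h_p$ act as $-1$ on $\alpha$, as $1$ on
$\alpha'$, and as $0$ on the orthogonal complement of their span. Identifying
$\so(n)$ with $\Lambda^2\C^n$, one sees that the degrees lie in $\{-1,0,1\}$ and
that
\[
\g_{\le-1}=\{\alpha\beta^t-\beta\alpha^t\mid\beta^t\alpha=0\}.
\]

For $\spn(2n)$, with symplectic matrix $\sigma$, choose $\alpha'$ with
$\alpha^t\sigma\alpha'=1$ and define $h_p$ in the same way. Identifying
$\spn(2n)$ with $S^2\C^{2n}$, one sees that the degrees lie between $-2$ and
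$2$, and that
\begin{gather*}
\g_{\le-2}=\C\,\alpha\alpha^t\sigma,\qquad
\g_{\le-1}=\{(\alpha\beta^t+\beta\alpha^t)\sigma\mid\beta^t\sigma\alpha=0\},\\
\g_{\le1}=\{X\mid\alpha^t\sigma X\alpha=0\}.
\end{gather*}
Thus the conditions $L_k\in\g_{\le k}$ are exactly those of \cite[\S2.1]{SS}.

\end{document}
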